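\documentclass[12pt,a4paper,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{setspace}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Optimal Disclosure in the First-Price Auction with Strategic Uncertainty: Which Moments to Reveal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidders in a first-price auction often know only the statistics of past bids that the auctioneer publishes. We ask which true statements about the bid distribution maximize revenue when bidders minimize the maximal loss, and we solve this problem for large markets. With $n$ bidders, the best disclosure leaves a gap of order $\sqrt{\ln n}/n^{3/2}$ between the expected highest value and revenue. We determine the leading constant. The optimal auction for Bayesian bidders leaves a gap of order $1/n$. A single non-monotone moment attains the optimum up to a logarithmic factor, whereas no single monotone moment improves on the order $1/n$. For any number of bidders, a rule that uses no knowledge of the value distribution takes at least half of every type's information rent, and no rule guarantees more.
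\end{abstract}
\newpage

\onehalfspacing

\section{Introduction}

This paper studies what an auctioneer should tell bidders about their competition. An advertising exchange or a procurement agency sees all past bids. A bidder sees her own outcomes and whatever the auctioneer publishes: an average price, a range, perhaps a few percentiles. Even an auctioneer who cannot lie and does not touch the auction rules therefore decides which bid distributions the bidders consider possible.

\citet{K22} provides an equilibrium model for such markets. His bidders know the range and one moment of the bid distribution, they minimize the maximal loss over all distributions that match these statistics, and the statistics are correct in equilibrium. The moment is exogenous. It is either the expected bid or the expected winning bid. He closes by asking which moments an auctioneer would want to reveal. We take up this question and allow for every truthful disclosure, so the auctioneer may announce any set of distributions that contains the true one.

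Our main result determines the optimal revenue in large markets (Theorem~\ref{thm:main}). Let values lie in $[0,1]$ and have density $f$, and let $\nu=nf(1)$. We call the difference between the expected highest value and the expected revenue the \emph{shortfall}. Under full transparency the bidders play the Bayes-Nash equilibrium and the shortfall is about $1/\nu$. The optimal auction of \citet{My81} does not improve on this to first order. Under optimal disclosure the shortfall is
\[
\bigl(e^{-1}+e^{-1/e}+o(1)\bigr)\,\frac{\sqrt{\ln \nu}}{\nu^{3/2}}.
\]
Thus, true statements about bids let the auctioneer capture all but a vanishing share of the information rents, although values are independent and the auction is the ordinary one. The formula is also an impossibility result, since no list of moments, quantiles, or other statistics does better.

The optimal disclosure works in an unexpected way. Its key ingredient is a scenario in which competition is very \emph{weak}: with a small probability, all opponents bid zero. Any serious bid does badly in this scenario relative to a bid of zero, and this loss dominates the bidder's worst case. The auctioneer then links the probability of the scenario to the location of the remaining bids. The link is such that a bidder lowers her worst-case loss by raising her bid almost to her value.

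Next, we show that one moment is nearly enough. Together with the range of bids, the expectation of one piecewise linear function of the highest opponent bid yields a shortfall of order $(\ln n/n)^{3/2}$ (Theorem~\ref{thm:one}). The underlying bound holds for a fixed number of bidders, and it gives almost complete rent extraction with two bidders whose values are concentrated. The function has to be non-monotone. If the auctioneer reveals the expected bid, the expected winning bid, or the expectation of any other monotone function, then the shortfall is at least of order $1/n$ (Theorem~\ref{thm:monotone}).

Finally, we consider an auctioneer who does not know the value distribution and may face few bidders. She can publish the entire bid distribution but decline to rule out a hidden reserve price. This rule has a unique equilibrium without pooling. The equilibrium is efficient and gives every type at most half of her Bayes-Nash payoff. The fraction one half is the best guarantee that any disclosure offers (Theorem~\ref{thm:half}). Combined with a posted reserve price, the rule beats Myerson's auction for every regular distribution and every number of bidders.

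\subsection{Related Literature}

The closest paper is \citet{K22}. We use his decision criterion, which goes back to \citet{Sa51}, and his notion of consistent beliefs. We also borrow his method of weighing the loss from bidding too high against the loss from bidding too low, and his use of two-point worst cases. The bids of the low types in our constructions are an instance of his two-bidder formula. \citet{KS24} and \citet{KM25} derive robust bids for a single bidder, and \citet{GM24} study equilibrium when only the range and the mean of the value distribution are known. These papers take the bidders' information as given.

The idea that feedback about past bids is an instrument of auction design is due to \citet{Es08} and \citet{Je11}. Jehiel shows that a designer who combines several auction formats with coarse feedback can earn more than Myerson's revenue from bidders with analogy-based expectations. \citet{KP25} design feedback for maxmin players in games such as public good provision and Cournot competition. \citet{FTP26} analyze a learning bidder whose feedback is distorted by shill bids. In our model there is one auction format, all feedback is true, and we obtain matching upper and lower bounds over all disclosures. \citet{BBM17} bound first-price revenue over all information structures about \emph{values}. Our auctioneer reveals nothing about the realized values.

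Full surplus extraction from Bayesian bidders relies on correlation \citep{CM88}. With maxmin agents, a designer can profit from making the mechanism, the communication, or the contract ambiguous \citep{DKM17,BR14,DFPS24}. Ambiguity about the number of rivals can raise first-price revenue as well \citep{LO04}, which is close in spirit to our hidden reserve price. The force behind our main result is different and is specific to minimax loss. An action that is never chosen can change the ranking of the other actions, as \citet{Ch54} observed. Here that action is the zero bid. Lastly, the equal-revenue curve in our constructions is familiar from pricing under minimax regret \citep{BS11}.

\section{The Model}

The auctioneer announces a set of distributions of the highest opponent bid. Each bidder minimizes her maximal loss over this set. In equilibrium, the set contains the distribution that the resulting bids generate.

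\subsection{Basics}

There are $n\ge2$ risk-neutral bidders in a first-price auction for one good. Their private values are independent draws from a continuous distribution function $F$ with support $[0,1]$. Bids are non-negative, so the lowest value is also the lowest admissible bid.\footnote{In the equilibria of \citet{K22} the lowest bid equals the lowest value, and his model is invariant under affine changes of scale.} We write $Q=F^{n-1}$, and $v_{(1)}\ge v_{(2)}$ are the two highest values.

A bidder's payoff depends on the highest opponent bid $Y$. If $Y$ has the distribution function $H$, then type $v$ expects $H(b)(v-b)$ from the bid $b$. She thus counts a tie as a win. Ties between bidders with positive values have probability zero in all equilibria that we construct. Her best possible payoff and the loss of the bid $b$ are
\[
\pi_H(v)=\sup_{x\ge0}H(x)(v-x)\quad\text{and}\quad \lambda(b,H|v)=\pi_H(v)-H(b)(v-b).
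\]
Given a belief set $\HH$ of distribution functions on $\mathbb R_+$, she chooses a deterministic bid to minimize
\[
L(v,b)=\sup_{H\in\HH}\lambda(b,H|v).
\]
A bid above $v$ never has a lower loss than the bid $v$, so we restrict her to $b\in[0,v]$.

\subsection{Disclosure Equilibrium}

\begin{definition}
A measurable bidding function $\beta$ and a belief set $\HH$ form a \emph{disclosure equilibrium} if
\begin{enumerate}
\item $\beta(v)$ minimizes $L(v,\cdot)$ on $[0,v]$ for every $v\in[0,1]$;
\item $\HH$ contains the distribution $W$ of the highest of $n-1$ independent bids generated by $\beta$ and $F$.
\end{enumerate}
\end{definition}

The definition puts no structure on $\HH$. Full transparency is the case $\HH=\{W\}$, in which $\beta$ is a Bayes-Nash equilibrium. We speak of a \emph{moment equilibrium} if the auctioneer reveals the range $[0,u]$ of the bids, where $u=\sup\beta$, and the expectations $m_j$ of finitely many bounded measurable functions $g_j$. For moments of the highest opponent bid, the belief set is
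\[
\HH=\Bigl\{H: H(u)=1\text{ and }\int g_j\,dH=m_j\text{ for all }j\Bigr\}.
\]
Each such $H$ is generated by i.i.d.\ opponent bids with distribution $G=H^{1/(n-1)}$. Moments of the individual bid or of the winning bid constrain $G$ or $G^n$ in the same way. The two equilibrium notions of \citet{K22} reveal the first moment of these two bids.

\subsection{The Auctioneer's Problem}

The auctioneer maximizes revenue. Equivalently, she minimizes the shortfall
\[
\Gamma=\E\bigl[v_{(1)}-\max_i\beta(v_i)\bigr].
\]
If $\beta$ is strictly increasing, then $\Gamma$ is the total expected payoff of the bidders. Let $\Gamma_n^\star$ be the infimum of $\Gamma$ over all disclosure equilibria. Our statements about large markets fix $F$ and use the following assumption.

\begin{assumption}\label{as:density}
$F$ has a continuous and strictly positive density $f$ on $[0,1]$.
\end{assumption}

We set $\nu=nf(1)$. By revenue equivalence, the Bayes-Nash equilibrium has the shortfall $\E[v_{(1)}-v_{(2)}]=(1+o(1))/\nu$. If $F$ is regular, that is, if $v-(1-F(v))/f(v)$ is increasing, then adding a suitable reserve price gives the optimal auction for Bayesian bidders \citep{My81}. This reserve price does not depend on $n$ and matters with exponentially small probability. The Bayesian optimum therefore also has the shortfall $(1+o(1))/\nu$.

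\section{Optimal Disclosure}

This section determines $\Gamma_n^\star$ in large markets. We start with restrictions that minimax bids satisfy no matter what is disclosed.

\subsection{Bounds on the Bidding Function}

Fix a disclosure equilibrium. Let $\delta(v)=v-\beta(v)$ be the bid shading and $r(v)=L(v,\beta(v))$ the minimax loss of type $v$. Let $\Pi(v)=\sup_{H\in\HH}\pi_H(v)$ be the highest payoff that she considers possible. The function $r$ is continuous and $r(0)=0$ (Lemma~\ref{lem:basic} in the appendix).

\begin{proposition}\label{prop:structure}
Suppose $R=\max_v r(v)$ is positive, and let $v_0$ be the lowest type with $r(v_0)=R$. There is a number $t\in[R,v_0)$ such that
\begin{enumerate}
\item[(i)] every type $v<v_0$ bids at most $v_0-t$;
\item[(ii)] every type $v\ge v_0$ shades her bid by
\[
\delta(v)\ \ge\ R\cdot\max\Bigl\{t,\frac{v-v_0}{t}\Bigr\}\cdot\max\Bigl\{1,\frac{1-v}{\Pi(1)}\Bigr\}.
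\]
\end{enumerate}
\end{proposition}

The minimax loss can rise with the value only if the bidder fears that she bids too low. Type $v_0$ must therefore see a profitable opportunity above the bids of all lower types. The number $t$ is her margin at the highest such opportunity.

This creates a trade-off for the types above $v_0$. If $t$ is small, then the opportunity comes with a high winning probability and is much more attractive to higher types. If $t$ is large, then type $v_0$ refrains from bidding slightly above $v_0-t$ only because she fears missing an even better opportunity at a lower bid. In either case, the higher types consider a payoff above $R$ possible. Their loss is at most $R$, so their own bids must be able to earn the difference.

\subsection{The Optimal Shortfall}

The next theorem shows that the restrictions of Proposition~\ref{prop:structure} are asymptotically tight.

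\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:density}, as $n\to\infty$,
\[
\Gamma_n^\star=(\kappa+o(1))\,\frac{\sqrt{\ln\nu}}{\nu^{3/2}},\qquad\text{where }\kappa=e^{-1}+e^{-1/e}\approx1.06.
\]
The bound is attained, up to the $o(1)$ term, by equilibria with strictly increasing bids in which all types but one have a unique minimax bid.
\end{theorem}

The auctioneer thus leaves the bidders a share of about $\kappa\sqrt{\ln\nu/\nu}$ of their Bayes-Nash rents. She does so without distorting the allocation. She also does not rely on bidders breaking indifferences in her favor.

Each factor in the formula has a source in Proposition~\ref{prop:structure}. The types below $v_0$ bid poorly, so they must rarely win. This forces the distance $d=1-v_0$ to be at least about $\ln\nu/\nu$. The best choice of $t$ is then $\sqrt d$. Because the true distribution belongs to $\HH$, both $R$ and $\Pi(1)$ are at least about $1/(e\nu)$. A type near the top consequently shades by at least $\sqrt d\cdot\max\{1/(e\nu),1-v\}$. Since $\nu(1-v_{(1)})$ is asymptotically a standard exponential variable $X$, the constant is $\E\max\{1/e,X\}=\kappa$.

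The disclosure that attains the bound leaves open that all opponents bid zero with a probability close to $m\approx1/(e\nu)$. Every high bid then has a maximal loss close to $m$, and differences of smaller order decide among the high bids. The all-zero scenario can have its full probability $m$ only if the bidder also has a good chance of winning with a bid near her value. A small margin is enough to offset the extra loss in this case. If all positive opponent bids exceed her own bid, then the scenario must be less likely, and the more so the higher she bids. She therefore raises her bid until only that small margin is left.

\section{Disclosure of a Single Moment}

The belief set behind Theorem~\ref{thm:main} is described by a continuum of linear inequalities. We now return to the format of \citet{K22}, in which bidders learn the range and one moment.

\subsection{Optimal Bidding Function}

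Let $0<d\le1/64$ and $K\ge1$, and set
\[
a=1-2d,\qquad m=4d,\qquad \varepsilon=8\sqrt d,\qquad u=\frac{1+\varepsilon a}{1+\varepsilon}.
\]
The auctioneer reports the expectation of $g(Y)$, where $g$ is defined on $[0,1]$ by
\begin{equation}\label{eq:g}
g(y)=\begin{cases}
1&\text{if }y=0,\\
K&\text{if }0<y<1/2,\\
1-y&\text{if }1/2\le y<a,\\
\varepsilon(y-a)&\text{if }y\ge a.
\end{cases}
\end{equation}
On positive bids, $g$ is U-shaped. It falls until $a$ and rises gently afterwards. The constant $K$ only serves to calibrate the level of the moment.

\begin{proposition}\label{prop:bid}
Suppose the bidders believe that $Y\in[0,u]$ and $\E g(Y)=m$. There is a cutoff $v_0\in(a,1-d)$, independent of $K$, such that the following bid minimizes the maximal loss:
\begin{equation}\label{eq:bid}
\beta(v)=\begin{cases}
\max\{v/(1+K),\,2v-1\}&\text{if }v<3/4,\\
1-\sqrt{1-v}&\text{if }3/4\le v<v_0,\\
v\,(1+\varepsilon a)/(1+\varepsilon v)&\text{if }v\ge v_0.
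\end{cases}
\end{equation}
It is the only minimax bid if $v>3/4$ and $v\ne v_0$.
\end{proposition}

The types below the cutoff equalize the losses from bidding too high and too low. The types above it compare two worst cases, and in both of them zero would have been the best bid. In the first, the positive opponent bids are at $a$. This uses up none of the moment, so the mass at zero is $m$. In the second, the positive opponent bids are just above the bidder's own bid. As $g$ increases there, a higher own bid leaves less mass for zero. Bidding more raises the first loss and lowers the second, and the two meet at a bid close to the value.

\subsection{Equilibrium Existence}

It remains to make the announced moment true.

\begin{theorem}\label{thm:one}
Let $n\ge2$ and $0<d\le1/64$ satisfy $F(1-d)^{n-1}\le2d$. There is a $K\ge1$ such that the statistic \eqref{eq:g} and the strictly increasing bidding function \eqref{eq:bid} form a moment equilibrium. Every type $v\ge1-d$ shades her bid by at most $16d^{3/2}$, and
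\[
\Gamma\le16\,d^{3/2}+F(1-d)^n.
\]
In particular, under Assumption~\ref{as:density} a single moment achieves $\Gamma=O\bigl((\ln n/n)^{3/2}\bigr)$.
\end{theorem}

By Theorem~\ref{thm:main}, no disclosure improves on this moment by more than a factor of order $\ln n$. We have not optimized the numerical constants. What the theorem needs is that the highest opponent value is concentrated relative to the range of possible bids. Many bidders are one reason for such concentration, but not the only one.

\begin{example}
There are two bidders. A value is uniform on $[1-d,1]$ with probability $1-d^2$ and uniform on $[0,1]$ otherwise. The Bayes-Nash shortfall is $d/3+O(d^2)$. With the statistic \eqref{eq:g}, the shortfall is at most $16d^{3/2}+d^4$. The share of the rents that the bidders keep vanishes as $d\to0$.
\end{example}

\subsection{Monotone Moments}

The statistics that auctioneers usually publish are expectations of monotone functions. Examples are mean bids, mean prices, and the share of bids above a threshold. None of them can play the role of \eqref{eq:g}.

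\begin{theorem}\label{thm:monotone}
Under Assumption~\ref{as:density}, there is a constant $c>0$ such that the following holds for all large $n$. If the auctioneer reveals the range and the expectation of one monotone function of the individual bid, of the highest opponent bid, or of the winning bid, then every moment equilibrium has $\Gamma\ge c/\nu$.
\end{theorem}

With a monotone moment, the worst case can always move the high opponent bids to the top of the range without making low opponent bids less likely. Outbidding them is then no remedy. The theorem covers both equilibrium notions of \citet{K22}.

\section{A Detail-Free Disclosure Rule}

The preceding disclosures are tailored to the value distribution, and our bounds are most useful when the highest value is concentrated. We now give a rule that works for all $F$ and $n$. In this section, $F$ may have an atom at zero, which represents bidders who abstain.

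The auctioneer publishes the distribution $W$ of the highest opponent bid. She does not certify that there is no hidden reserve price $z$ within the range of the bids, although in fact there is none. The bid to beat is thus believed to be $\max\{Y,z\}$ for an unknown $z$, and the belief set is
\begin{equation}\label{eq:hidden}
\HH(W)=\{W\cdot\mathbf 1_{[z,\infty)}:0\le z\le u\},
\end{equation}
where $u$ is the top of the support of $W$. An equilibrium is \emph{without pooling} if no bid is submitted by a positive mass of positive types. Recall that the Bayes-Nash payoff of type $v$ is $\int_0^vQ(w)\,dw$.

\begin{theorem}\label{thm:half}
For every $F$ and $n$, the rule \eqref{eq:hidden} has exactly one equilibrium without pooling. Its bidding function is strictly increasing and equals $\beta(v)=v-S(v)/Q(v)$ for $v>0$, where $S$ is the unique bounded solution of
\begin{equation}\label{eq:S}
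S(v)=\tfrac12\sup_{w\in[0,1]}\bigl\{S(w)+Q(w)(v-w)\bigr\}.
\end{equation}
The payoff of type $v$ is $S(v)\le\frac12\int_0^vQ(w)\,dw$.

Conversely, for every $n$ and $\theta<1/2$, there is an $F$ such that every disclosure equilibrium has a shortfall of at least $\theta$ times the Bayes-Nash shortfall.
\end{theorem}

If there is no reserve price, the bidder loses the difference between her best-response payoff and her actual payoff. If the reserve price is just above her bid, she loses what she could have earned by matching it. The two losses are equal when her bid earns half of the best-response payoff. Equation~\eqref{eq:S} states this condition for all types at once. Without the factor $\frac12$, it would be the usual incentive constraint.

A posted reserve price $p$ fits into this section if we measure values and bids from $p$ and let the types below $p$ abstain. The equilibrium of Theorem~\ref{thm:half} then has the same allocation as the Bayes-Nash equilibrium and at most half of its rents. This gives the following consequence.

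\begin{corollary}
Let $F$ be regular and satisfy Assumption~\ref{as:density}. For every $n\ge2$, the first-price auction with Myerson's reserve price and the rule \eqref{eq:hidden} raises strictly more revenue than the optimal auction for Bayesian bidders.
\end{corollary}

\begin{example}
Let there be two bidders with uniform values and no posted reserve price. Equation~\eqref{eq:S} is solved by $S(v)=cv^2$ with $c=(2-\sqrt2)/4$, so that $\beta(v)\approx0.854\,v$. Revenue is about $0.569$, out of a total surplus of $2/3$. The Bayes-Nash equilibrium raises $1/3$. Revealing the expected winning bid raises $0.37$ \citep[Example~1]{K22}, and Myerson's auction raises $5/12\approx0.417$.
\end{example}

\section{Conclusion}

When bidders minimize the maximal loss, the choice of published statistics can matter more for revenue than the choice of auction format. Full transparency is never optimal. In large markets, the best truthful disclosure removes almost all information rents, and one suitably shaped moment comes close to it. For empirical work, this means that recovering values from bids requires knowing what the bidders were told.

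Several questions remain. We have not found the exact optimum for a given small number of bidders. For finite lists of exact moments, our upper and lower bounds differ by a factor of order $\ln n$. We have also kept two features of the model of \citet{K22}: bids are deterministic, and bidders draw no inference from the auctioneer's choice of statistic. Our results do not cover bidders who randomize or who make such inferences.

\appendix
\section{Omitted Proofs}

\subsection{Preliminaries}

Fix a disclosure equilibrium and define
\[
\bar H(x)=\sup_{H\in\HH}H(x)\quad\text{and}\quad T(v,b)=\sup_{x>b}\bar H(x)(v-x)^+.
\]
The function $T$ is non-increasing in $b$, and $T(v,b)\le v-b$ for $b\le v$. The function $\Pi(v)=\sup_{x\ge0}\bar H(x)(v-x)$ is convex, non-decreasing, and $1$-Lipschitz, and $\Pi(0)=0$. Nobody bids above value, so $W\ge Q$ and hence $\Pi\ge\pi_Q$.

\begin{lemma}\label{lem:basic}
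The function $r$ is continuous and $0\le r\le\Pi$. For $0\le b\le w\le v\le1$,
\begin{enumerate}
\item[(a)] $L(v,b)\le\max\{\Pi(b),T(v,b)\}$;
\item[(b)] $L(v,b)\le\max\{L(w,b),T(v,b)\}$;
\item[(c)] $L(v,b)\ge\Pi(v)-\bar H(b)(v-b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$L(v,b)$ is the supremum of $H(x)(v-x)-H(b)(v-b)$ over $H\in\HH$ and $x\ge0$. This expression is $1$-Lipschitz in $v$, and so is $r(v)=\inf_{b\ge0}L(v,b)$. Moreover, $0\le r(v)\le L(v,v)=\Pi(v)$. For $x>b$, the expression is at most $T(v,b)$. For $x\le b$, we have $H(x)\le H(b)$, so the expression is at most $H(x)(b-x)\le\Pi(b)$ and is non-increasing in $v$. This gives (a) and (b). Part (c) follows from $H(b)\le\bar H(b)$.
\end{proof}

Assumption~\ref{as:density} has the following standard consequences. If $s\to0$ as $n\to\infty$, then $F(1-s)^n$ and $Q(1-s)$ both equal $\exp(-(1+o(1))\nu s)$. In addition, $F(1-s)\le1-s\min f$ for all $s\in[0,1]$. Therefore,
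\begin{equation}\label{eq:ev}
\bigl(\nu(1-v_{(1)}),\ \nu(v_{(1)}-v_{(2)})\bigr)\to(X,X')\quad\text{and}\quad \nu\,\pi_Q(1-s/\nu)\to e^{-1-s}
\end{equation}
for each fixed $s\ge0$. Here, $X$ and $X'$ are independent standard exponential variables, the convergence is in distribution, and both coordinates are uniformly integrable.

\subsection{Proof of Proposition~\ref{prop:structure}}

We have $v_0>0$ because $r(0)=0$. For $w<v_0$, Lemma~\ref{lem:basic}(b) gives
\[
R\le L(v_0,\beta(w))\le\max\{r(w),T(v_0,\beta(w))\}.
\]
As $r(w)<R$, it follows that $T(v_0,\beta(w))\ge R$. Let
\[
x_0=\sup\{b\in[0,v_0]:T(v_0,b)\ge R\}\quad\text{and}\quad t=v_0-x_0.
\]
Part (i) holds by construction, and $T(v_0,b)\le v_0-b$ implies $t\ge R$.

Let $v\ge v_0$. We bound $\Pi(v)$ in two ways. First, for $b\in(x_0,v_0]$ we have $T(v_0,b)<R\le L(v_0,b)$. Lemma~\ref{lem:basic}(a) then gives $\Pi(b)\ge R$. By continuity, $\Pi(x_0)\ge R$, which also shows that $x_0>0$. Convexity yields $\Pi(v)\ge Rv/x_0\ge R(1+t)$.

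Second, let $b<x_0$. For every $x\in(b,v_0)$,
\[
\Pi(v)\ge\bar H(x)(v_0-x)\,\frac{v-x}{v_0-x}\ge\bar H(x)(v_0-x)\,\frac{v-b}{v_0-b}.
\]
Take the supremum over $x$, use $T(v_0,b)\ge R$, and let $b\uparrow x_0$. This gives $\Pi(v)\ge R(1+(v-v_0)/t)$.

Lemma~\ref{lem:basic}(c) and $r(v)\le R$ now imply
\[
\bar H(\beta(v))\,\delta(v)\ge\Pi(v)-R\ge R\max\{t,(v-v_0)/t\}.
\]
Part (ii) follows because $\bar H(\beta(v))\le1$ and $\bar H(\beta(v))(1-v)\le\bar H(\beta(v))(1-\beta(v))\le\Pi(1)$.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{No disclosure does better.}
As $\kappa<2$, it suffices to consider a sequence of equilibria with $n\to\infty$ and
\begin{equation}\label{eq:small}
\Gamma\le2\sqrt{\ln\nu}/\nu^{3/2}.
\end{equation}
In particular, $\nu\Gamma\to0$. The letter $c$ denotes positive constants that do not depend on $n$ and may change from line to line. The winning bid is at most $\max\{\beta(v_{(1)}),v_{(2)}\}$, so
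\begin{equation}\label{eq:gap}
\Gamma\ge\E\min\{\delta(v_{(1)}),\,v_{(1)}-v_{(2)}\}.
\end{equation}

\emph{Step 1: the size of $R$.} Let $D=\Pi(1)-R\ge0$. By Lemma~\ref{lem:basic}(c) and the Lipschitz property, $\delta(v)\ge\Pi(v)-R\ge D-(1-v)$. Hence, no type bids above $1-D$, and $\Gamma\ge\E(v_{(1)}-1+D)^+$. By \eqref{eq:ev}, $\nu\Gamma\to0$ forces $\nu D\to0$. Since $\Pi(1)\ge\pi_Q(1)$, we obtain
\begin{equation}\label{eq:R}
\nu\,\Pi(1)\ge1/e-o(1)\quad\text{and}\quad R/\Pi(1)\to1.
\end{equation}
For large $n$, Proposition~\ref{prop:structure} therefore applies, and $t\ge R\ge1/(5\nu)$.

\emph{Step 2: the position of the cutoff.} We claim that $d=1-v_0\ge(1-o(1))\ln\nu/\nu$. Suppose instead that $d\le(1-\eta)\ln\nu/\nu$ along a subsequence, for some $\eta\in(0,1)$. Consider the event that $v_0-1/(10\nu)\le v_{(1)}<v_0$. Its probability is at least
\[
n\,Q\bigl(v_0-1/(10\nu)\bigr)\,\frac{\min f}{10\nu}\ge c\,e^{-(1+\eta)\nu d}.
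\]
On this event all bids are at most $v_0-t$, so the winning bid is at least $t/2$ below $v_{(1)}$. Thus,
\begin{equation}\label{eq:low}
\Gamma\ge c\,t\,e^{-(1+\eta)\nu d}\ge c\,t\,\nu^{-1+\eta^2}.
\end{equation}
The first inequality, $t\ge1/(5\nu)$, and $\nu\Gamma\to0$ show that $\nu d\to\infty$. For large $n$, every type $v\ge1-1/\nu$ then has $v-v_0\ge1/\nu$. By Proposition~\ref{prop:structure}(ii), she shades by at least $R/(\nu t)\ge c/(\nu^2t)$. The event that $v_{(1)}\ge1-1/\nu$ and $v_{(1)}-v_{(2)}\ge1/\nu$ has probability bounded away from zero. Inequality~\eqref{eq:gap} gives $\Gamma\ge c\min\{1/(\nu^2t),1/\nu\}$, and $\nu\Gamma\to0$ leaves only $\Gamma\ge c/(\nu^2t)$. Multiplying this with \eqref{eq:low} yields $\Gamma^2\ge c\,\nu^{-3+\eta^2}$, which contradicts \eqref{eq:small}.

\emph{Step 3: the constant.} Fix $J>0$, and consider the event that $1-v_{(1)}\le J/\nu$ and $v_{(1)}-v_{(2)}\ge1/(J\nu)$. On this event, $v_{(1)}-v_0\ge(1-o(1))\ln\nu/\nu$ by Step~2. We combine Proposition~\ref{prop:structure}(ii), the inequality $\max\{t,s/t\}\ge\sqrt s$, and \eqref{eq:R} to get
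\[
\delta(v_{(1)})\ge(1-o(1))\sqrt{\frac{\ln\nu}{\nu}}\,\max\Bigl\{\frac1{e\nu},\,1-v_{(1)}\Bigr\}.
\]
The right-hand side is $o(1/\nu)$ uniformly on the event, so it is eventually below $v_{(1)}-v_{(2)}$. By \eqref{eq:ev} and \eqref{eq:gap},
\[
\liminf\frac{\nu^{3/2}\,\Gamma}{\sqrt{\ln\nu}}\ge\E\bigl[\max\{1/e,X\}\,\mathbf 1\{X\le J,\ X'\ge1/J\}\bigr].
\]
As $J\to\infty$, the bound converges to $\E\max\{1/e,X\}=e^{-1}+e^{-1/e}=\kappa$.

\paragraph{A disclosure that attains the bound.}
Fix $\eta\in(0,1)$, let $n$ be large, and set
\[
m=\frac{1+\eta}{e\nu},\qquad d=\frac{(1+\eta)\ln\nu}{\nu},\qquad t=\sqrt d,\qquad a=1-t,\qquad \tau=t+t^2.
\]
We may assume $m<d$ and $\tau<1/2$. Let $A(x)=m/(1-x)$ for $0\le x\le1-m$ and $A(x)=1$ for larger $x$. Define
\[
U(v,b)=A(b)(v-b)\quad\text{and}\quad
\rho(b)=\begin{cases}mb&\text{if }0\le b\le a,\\ ma-mt(b-a)&\text{if }a\le b\le1.\end{cases}
\]
We have $U(v,0)=mv$, and $U(v,\cdot)$ is non-increasing on $[0,v]$. It is strictly decreasing if $v<1$, and also on $[1-m,1]$ if $v=1$. The ratio $\rho(b)/b$ is non-increasing and at most $m$. On $[a,1]$, we have $\rho\ge m(1-\tau)$.

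\emph{Step 1: the bids.} For $v\in[a,1]$, let $\beta_H(v)$ be the solution $b\in[a,v]$ of
\begin{equation}\label{eq:high}
mv-U(v,b)=\rho(b).
\end{equation}
The left-hand side is non-decreasing in $b$, at most $ma$ at $b=a$, and equal to $mv$ at $b=v$. The right-hand side decreases strictly from $ma$. The solution thus exists and is unique. Since $A(b)>m$, the left-hand side decreases strictly in $v$. Hence, $\beta_H$ is continuous and strictly increasing, and $r_H(v)=\rho(\beta_H(v))$ decreases strictly from $r_H(a)=ma$.

Let $\beta_L(v)=1-\sqrt{1-v}$ and $r_L(v)=m\beta_L(v)$. The function $r_L$ is strictly increasing and equals $ma$ at $1-d$. It therefore crosses $r_H$ at a unique $v_0\in(a,1-d)$. Let $(\beta,r)$ equal $(\beta_L,r_L)$ on $[0,v_0)$ and $(\beta_H,r_H)$ on $[v_0,1]$. Then $\beta$ is strictly increasing.

For $v\ge a$, equation~\eqref{eq:high} gives $U(v,\beta_H(v))\le m\tau$. This means that $v-\beta_H(v)\le\tau\max\{m,1-\beta_H(v)\}$, and so
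\begin{equation}\label{eq:shade}
\delta(v)\le\frac{\tau}{1-\tau}\max\{m,1-v\}\qquad\text{for }v\ge v_0.
\end{equation}
In particular, $u=\beta(1)\ge1-m$ and $A(u)=1$.

\emph{Step 2: the worst cases.} Let $\mathcal F$ consist of $A$ and, for each $z\in(0,u]$, of the two functions that agree with $A$ on $[z,\infty)$ and equal $0$ or $\rho(z)/z$, respectively, on $[0,z)$. All of them are distribution functions on $[0,u]$ that lie below $A$. We claim that the maximal loss over $\mathcal F$ of a bid $b\le v$ is
\[
M(v,b)=\begin{cases}\max\{mv-U(v,b),\ U(v,b),\ \rho(b)\}&\text{if }b<u,\\ mv-U(v,b)&\text{if }b\ge u.\end{cases}
\]
Indeed, $A$ yields the loss $mv-U(v,b)$, and members with $z\le b$ yield no more. Let $z>b$. The first kind of member yields the loss $U(v,z)^+$, which is at most $U(v,b)$ and converges to it as $z\downarrow b$. The second kind yields a loss between $b\rho(z)/z$ and $\max\{b\rho(z)/z,U(v,b)\}$. The term $b\rho(z)/z$ is at most $\rho(b)$ and converges to it as $z\downarrow b$. This proves the claim.

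For $b\le a$, we have $mv-U(v,b)\le mb$, so $M(v,b)=m\max\{b,(v-b)/(1-b)\}$. If $v\le1-d$, this is uniquely minimized by $\beta_L(v)$, with value $r_L(v)$. If $v>1-d$, it exceeds $ma$.

For $b\in[a,v]$, the unique minimizer is $\beta_H(v)$, with value $r_H(v)$. To see this, note that lower bids have a larger $\rho(b)$ and higher bids have a larger $mv-U(v,b)$. At $\beta_H(v)$, the middle term is at most $m\tau\le r_H(v)$.

We conclude that $\beta(v)$ minimizes $M(v,\cdot)$ with value $r(v)$, and uniquely so if $v\ne v_0$.

\emph{Step 3: the disclosure is true.} The auctioneer announces
\[
\HH=\{H:H(u)=1\text{ and }\lambda(\beta(v),H|v)\le r(v)\text{ for all }v\in[0,1]\}.
\]
This set contains $\mathcal F$. Hence, $L\ge M$ with equality at the bids $\beta(v)$, and the conclusion of Step~2 holds for $L$. To prove $W\in\HH$, it is enough to show that $\pi_W(v)\le r(v)$ for all $v$.

Let $v\ge v_0$, so that $r(v)\ge m(1-\tau)$. Since $\beta$ is strictly increasing,
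\[
\pi_W(v)\le\pi_W(1)=\sup_wQ(w)(1-\beta(w)).
\]
The types $w<1-d$ contribute at most $Q(1-d)=\nu^{-1-\eta+o(1)}$. For $w\ge1-d$, inequality~\eqref{eq:shade} gives $1-\beta(w)\le(1-w+\tau m)/(1-\tau)$. By \eqref{eq:ev}, $\pi_W(1)\le(1+o(1))/(e\nu)$, which is below $m(1-\tau)$ for large $n$.

Let $v<v_0$, so that $r(v)\ge mv/2$. By \eqref{eq:shade}, the types above $1-d+2\tau d$ bid more than $1-d$. Therefore,
\[
\pi_W(v)\le v\,W(1-d)\le v\,Q(1-d+2\tau d)=v\,\nu^{-1-\eta+o(1)}\le mv/2.
\]

\emph{Step 4: the shortfall.} The types below $v_0$ shade by at most $\sqrt{1-v}$. Together with \eqref{eq:shade}, this gives
\[
\Gamma\le\frac{\tau}{1-\tau}\,\E\max\{m,1-v_{(1)}\}+\sqrt{2d}\,F(1-d)^n+F(1-2d)^n.
\]
The last two terms are $o(\nu^{-3/2})$. By \eqref{eq:ev},
\[
\limsup\frac{\nu^{3/2}\,\Gamma}{\sqrt{\ln\nu}}\le\sqrt{1+\eta}\;\E\max\{(1+\eta)/e,X\}.
\]
The right-hand side converges to $\kappa$ as $\eta\to0$, which completes the proof.

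\subsection{Proof of Proposition~\ref{prop:bid}}

Let $\beta_L$ be given by the first two lines of \eqref{eq:bid}, with the second line extended to $[3/4,1]$, and let $r_L=m\beta_L$. For $v\in[a,1]$, let $\beta_H$ be given by the third line. It increases strictly from $a$ to $u$. Define
\[
\delta_H(v)=v-\beta_H(v)=(v-a)\frac{\varepsilon v}{1+\varepsilon v}\quad\text{and}\quad r_H(v)=mv-\delta_H(v).
\]
A direct calculation shows that
\begin{equation}\label{eq:identity}
\delta_H(v)=v\,g(\beta_H(v)).
\end{equation}
Since $\varepsilon\le1$, we have $g\le2d$ on $[a,u]$ and $\delta_H\le2d$. Moreover, $\delta_H'\ge\varepsilon a/2>m$. Hence, $r_H$ is strictly decreasing, and $r_H\ge r_H(1)\ge2d$.

At $v=a$, we have $r_H=ma>r_L$. At $v=1-d$, we have $r_H<r_L$ because
\[
\delta_H(1-d)\ge4d\sqrt d\,(1-d)>m(\sqrt d-d).
\]
Let $v_0\in(a,1-d)$ be the unique crossing point. It does not depend on $K$, and $\beta_L(v_0)\le1-\sqrt d\le1-m$.

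\paragraph{The loss of the proposed bids.}
Take $H\in\HH$ and $x\in[0,v]$, and write $\Delta=H(x)(v-x)-H(b)(v-b)$. We have $g\ge0$ everywhere and $g(y)\ge1-y$ for $y<a$. Markov's inequality thus gives $H(x)\le m/(1-x)$ for $x<a$.

Let $v\le v_0$ and $b=\beta_L(v)$. We show that $\Delta\le mb$ in each of four exhaustive cases.
\begin{itemize}
\item If $x\le b$, then $\Delta\le H(x)(b-x)\le m(b-x)/(1-x)\le mb$.
\item If $b<x<1/2$, then $\Delta\le(H(x)-H(b))(v-b)\le m(v-b)/K\le mb$. The last step uses $b\ge v/(1+K)$.
\item If $x>b$ and $1/2\le x<a$, then $\Delta\le m(v-x)/(1-x)$, which decreases in $x$. For $v\ge3/4$, it is at most $m(v-b)/(1-b)=mb$. For $v<3/4$, it is at most $m(2v-1)\le mb$.
\item If $x\ge a$, then $v\ge a$ and $b\ge1/2$, so $\Delta\le v-a\le2d\le mb$.
\end{itemize}

Let $v\ge v_0$ and $b=\beta_H(v)$. We show that $\Delta\le r_H(v)$. If $x\ge a$, then $\Delta\le2d\le r_H(v)$. Let $x<a$. For $y\le x$, we have $v-x\le v(1-y)\le v\,g(y)$. For $y>b$, equation~\eqref{eq:identity} gives $v-b\le v\,g(y)$. Integrating these two inequalities with respect to $H$ yields
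\[
H(x)(v-x)+(1-H(b))(v-b)\le v\int g\,dH=mv,
\]
which is the claim.

\paragraph{The loss of all other bids.}
We use two families of two-point distributions in $\HH$. For $x\in[0,1-m]$, let $P_x$ put mass $m/g(x)$ on $x$ and the rest on $a$. For $y\in(a,u]$, let $P'_y$ put mass $(m-g(y))/(1-g(y))$ on $0$ and the rest on $y$.

First, consider bids $b<a$ of a type $v\le v_0$. If $b>\beta_L(v)$, then $P_0$ yields a loss of at least $mb>r_L(v)$. If $b<\beta_L(v)$, we use that $P_x$ yields a loss of at least $m(v-x)/g(x)$ whenever $x>b$. For $v>3/4$, any $x$ strictly between $\max\{b,1/2\}$ and $\beta_L(v)$ gives a loss above $r_L(v)$. For $v\le3/4$, letting $x\downarrow b$ gives $m(v-b)/K$ and choosing $x=1/2$ gives $m(2v-1)$. The larger of the two is at least $r_L(v)$. Finally, the bid $\beta_L(v)$ itself has a loss of at least $r_L(v)$ under $P_0$.

These lower bounds are non-decreasing in $v$. For a type $v>v_0$, every bid $b<a$ therefore has a maximal loss of at least $r_L(v_0)=r_H(v_0)>r_H(v)$.

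Second, consider bids $b\in[a,v]$. Under $P_0$, the loss is at least $mv-(v-b)$. This equals $r_H(v)$ at $b=\beta_H(v)$ and is larger for higher bids. If $b<\beta_H(v)$, then $b=\beta_H(w)$ for some $w<v$. Using $P'_y$ with $y\downarrow b$ and then \eqref{eq:identity}, we obtain
\[
L(v,b)\ge\frac{m-g(b)}{1-g(b)}\,b=r_H(w)>r_H(v).
\]
For $a\le v<v_0$, all bids $b\ge a$ thus have a maximal loss of at least $r_H(v)>r_L(v)$. For $v\ge v_0$, the bid $\beta_H(v)$ is the only best one among them. This proves the proposition.

\subsection{Proof of Theorem~\ref{thm:one}}

The function \eqref{eq:bid} is strictly increasing with $\beta(0)=0$ and $\beta(1)=u$, so the announced range is correct. For every $K\ge1$, the types in $(0,3/4)$ bid in $(0,1/2)$, and the bids of the higher types do not depend on $K$. The true moment is therefore
\[
\int g\,dW=K\,Q(3/4)+\int_{3/4}^1g(\beta(v))\,dQ(v).
\]
This is affine in $K$ with a positive slope. At $K=1$, we have $g\le1$ everywhere and $g(\beta(v))\le2d$ for $v\ge1-d$. The moment is then at most $Q(1-d)+2d\le4d=m$. Hence, it equals $m$ for some $K\ge1$, and Proposition~\ref{prop:bid} shows that we have a moment equilibrium.

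A type $v\ge1-d$ shades by $\delta_H(v)\le2d\varepsilon=16d^{3/2}$. All other types shade by at most $1$, which gives the bound on $\Gamma$. For the last statement, choose $d=2\ln\nu/\nu$, so that $Q(1-d)=\nu^{-2+o(1)}$.

\subsection{Proof of Theorem~\ref{thm:monotone}}

Let $g$ be the monotone function, and let $H\in\HH$ and $x<b<u$. Consider the distribution whose moment is revealed, and move all its mass on $(x,b]$ to the two points $x$ and $u$. On $(x,b]$, the function $g$ lies between $g(x)$ and $g(u)$, so the mass can be split in a way that preserves the moment. The distributions $G$, $G^{n-1}$, and $G^n$ are increasing transformations of each other. We thus obtain an $H'\in\HH$ with $H'(b)=H'(x)\ge H(x)$.\footnote{If the opponents may have different bid distributions with the same moment, we make this change for each opponent.} Under $H'$, the bid $b\le v$ has a loss of at least $H(x)(b-x)$. Hence, $L(v,b)\ge\Pi(b)$ whenever $b<u$ and $b\le v$.

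Suppose $b=\beta(v)<u$ and $\Pi(b)>0$. Convexity and $\Pi(0)=0$ imply $\Pi(b')<\Pi(b)$ for $b'<b$. By Lemma~\ref{lem:basic}(a),
\[
\Pi(b)\le L(v,b)\le L(v,b')\le\max\{\Pi(b'),v-b'\}.
\]
Letting $b'\uparrow b$ gives $\delta(v)\ge\Pi(b)\ge\pi_Q(b)$.

Let $b^*=1-1/(5\nu)$. As $e^{-6/5}>1/5$, the limit in \eqref{eq:ev} shows that $\pi_Q(b^*)>1-b^*$ for large $n$. A bid in $[b^*,u)$ would require a value above $1$, so $u$ is the only possible bid in $[b^*,1]$. One of the two open halves of $(b^*,1)$ therefore contains no bid. With probability bounded away from zero, $v_{(1)}$ lies in the upper half of that interval. The winning bid is then at least $1/(20\nu)$ below $v_{(1)}$.

\subsection{Proof of Theorem~\ref{thm:half}}

\paragraph{Minimax bids.}
Let $W\ge Q$ be continuous on $\mathbb R_+$. Write $U_v(x)=W(x)(v-x)$ and $\pi(v)=\pi_W(v)$, which is positive for $v>0$. Among the reserve prices $z\le b$, the worst is $z=0$. Among the reserve prices $z>b$, the worst case is approached as $z\downarrow b$. Hence, for $b\le v$,
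\[
L(v,b)=\begin{cases}\max\{\pi(v)-U_v(b),\ \max_{x\ge b}U_v(x)\}&\text{if }b<u,\\ \pi(v)-U_v(b)&\text{if }b\ge u.\end{cases}
\]
Every bid below $u$ has a maximal loss of at least $\pi(v)/2$. If $U_v(u)>\pi(v)/2$, then $u$ is the unique minimax bid. Otherwise, no bid has a maximal loss below $\pi(v)/2$, and the largest solution of $U_v(b)=\pi(v)/2$ attains this value. The minimax bids of a type $v>0$ are then exactly the bids $b$ with
\begin{equation}\label{eq:halfbid}
U_v(b)=\pi(v)/2\ge U_v(x)\quad\text{for all }x\ge b.
\end{equation}

\paragraph{Existence.}
The right-hand side of \eqref{eq:S} defines an operator $\mathcal T$ on the bounded functions on $[0,1]$. It is a contraction with modulus $1/2$ in the supremum norm, so it has a unique fixed point. Let $\mathcal C$ be the non-empty closed set of functions with $S(0)=0$ and
\[
0\le S(w)-S(v)\le\tfrac12\int_v^wQ\qquad\text{for }v<w.
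\]
For $S\in\mathcal C$ and $w>v$, we have
\begin{equation}\label{eq:up}
S(w)+Q(w)(v-w)<S(v).
\end{equation}
The supremum in \eqref{eq:S} is therefore attained at some $w\le v$. It follows that $\mathcal TS(0)=0$. It also follows that $\mathcal TS$, a maximum of non-decreasing affine functions, has a subgradient in $[0,Q(v)/2]$ at every $v$. Thus, $\mathcal T$ maps $\mathcal C$ into itself and the fixed point $S$ lies in $\mathcal C$. In particular, $S(v)\le\frac12\int_0^vQ$.

Set $\beta(0)=0$ and $\beta(v)=v-S(v)/Q(v)\in[v/2,v]$ for $v>0$. This function is continuous. It is strictly increasing because $S(w)/Q(w)\le S(v)/Q(v)+(w-v)/2$ for $0<v<w$. The induced $W$ is continuous and satisfies $W(\beta(w))=Q(w)$, so that $U_v(\beta(w))=S(w)+Q(w)(v-w)$. Equation~\eqref{eq:S} says that $\pi(v)=2S(v)=2U_v(\beta(v))$. By \eqref{eq:up}, no higher bid pays more than $S(v)$. Hence, \eqref{eq:halfbid} holds, and $\beta$ is an equilibrium without pooling.

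\paragraph{Uniqueness.}
In any equilibrium without pooling, $W$ is continuous on $\mathbb R_+$. The set of types with $U_v(u)>\pi(v)/2$ is open in $[0,1]$, and all of them bid $u$. The set must therefore be empty, and \eqref{eq:halfbid} holds at $b=\beta(v)$ for all $v>0$.

Suppose $0<v<v'$ and $\beta(v')\le b=\beta(v)$. By \eqref{eq:halfbid}, $U_{v'}$ is maximized below $\beta(v')$, which gives $\pi(v')\le\pi(v)+W(b)(v'-v)$. As $W(b)>0$,
\[
U_{v'}(b)=\pi(v)/2+W(b)(v'-v)>\pi(v')/2.
\]
This contradicts \eqref{eq:halfbid} for $v'$. Thus, $\beta$ is strictly increasing, $W(\beta(w))=Q(w)$, and $\pi(v)=\sup_wQ(w)(v-\beta(w))$. By \eqref{eq:halfbid}, the function $Q(v)(v-\beta(v))$ solves \eqref{eq:S}, so it equals $S$.

\paragraph{No disclosure guarantees more.}
In any disclosure equilibrium, Lemma~\ref{lem:basic}(a) with $b=v/2$ gives $r(v)\le v/2$. Lemma~\ref{lem:basic}(c) then gives $\delta(v)\ge\pi_Q(v)-v/2$.

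For a small $\epsilon>0$, let a value be uniform on $[0,1]$ with probability $\epsilon$ and uniform on $[0,\epsilon^2]$ otherwise. Then $\pi_Q(v)\ge(1-\epsilon)^{n-1}(v-\epsilon^2)\ge v-n\epsilon$, so $\beta(v)\le v/2+n\epsilon$. With probability $n\epsilon(1-\epsilon)^{n-1}$, exactly one value comes from the first component. As $\epsilon\to0$, we therefore have
\[
\Gamma\ge\E\bigl(v_{(1)}/2-n\epsilon\bigr)^+\ge n\epsilon\,(1/4-o(1)).
\]
The Bayes-Nash shortfall is at most $\E v_{(1)}\le n\epsilon/2+\epsilon^2$. The ratio of the two bounds converges to $1/2$.

\singlespacing
\end{document}
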